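\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\sgn{\operatorname{sgn}}
\def\Th{\operatorname{Th}}

\begin{document}

\title[Sums of ordered groups with an automorphism]{Model completeness of sums of ordered groups with an automorphism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03C10, 03C64; Secondary 06F20}


\begin{abstract}
Laskowski and Pal determined which $\omega$-sums of divisible multiplicative ordered difference abelian groups have a model complete theory. We give a short, self-contained proof of their theorem. The same argument yields their result that every finite sum has a model complete theory.
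\end{abstract}

\maketitle

\section{Introduction}
The theory of algebraically closed fields with an automorphism has a model companion, by work of Chatzidakis and Hrushovski \cite{CH} and of Macintyre \cite{Mac}. Kikyo and Shelah \cite{KS} showed that the analogous statement fails for every model complete theory with the strict order property. For ordered abelian groups, therefore, one has to restrict the automorphism. Pal \cite{Pal} considered automorphisms that multiply by a fixed element of an ordered field, and proved model completeness for the divisible groups of this kind, called div-MODAGs. Laskowski and Pal \cite{LP} then turned to lexicographic sums of div-MODAGs. They showed that finite sums always have model complete theories \cite[Theorem 4.13]{LP}, and that an $\omega$-sum has one exactly when its multipliers eventually keep the same position relative to each real algebraic number \cite[Theorem 4.28]{LP}. Div-MODAGs have since been used as value groups in \cite{Kes}, and unrestricted automorphisms have been studied in \cite{DM}, but we know of no second proof of the theorem on sums.

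The proof in \cite{LP} has several stages. Finite sums are handled by an inductive quantifier elimination in a language with predicates for convex subgroups, kernels and ranges, and with symbols for projections. This is followed by a descent to the original language, and then by a passage to $\omega$-sums through a type at infinity. The converse uses unpacked formulas, strong cuts and nonstandard elements, and divides into two cases.

In this paper we treat one system of linear equations and inequalities at a time. Only finitely many polynomials in the automorphism matter for a given system. Under the hypothesis of the theorem, their signs cut the sum into finitely many blocks, and we solve the system block by block, starting from the top. Thus finite and infinite sums are handled together, in the original language. The converse is a single application of the pigeonhole principle inside the given group. The only result we quote is Robinson's test.

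In Section 2 we state the theorem and define the sign of a polynomial on a summand by an existential formula, which refines the notion ``near $\rho$'' of \cite[Definition 4.36]{LP}. Section 3 proves necessity. Its method is the one that Laskowski and Pal use for linear orders \cite[Theorem 2.6]{LP}, applied to their hybrid elements \cite[Notation 4.31]{LP}. Section 4 proves sufficiency. There, Lemma \ref{lem:fm} is Fourier--Motzkin elimination, the usual proof of quantifier elimination for ordered vector spaces \cite[Chapter 1, \S7]{vdD}, with a record kept of the scalars used. Lemma \ref{lem:lift} is an elementary instance of the familiar transfer along pure exact sequences, for which see \cite{ACGZ}. The blocks are located by a variant of the representative sequences of \cite[Definition 4.23]{LP}.

\section{Sums of Groups with Multiplicative Automorphism}
We work in the language $\{+,-,0,<,\sigma\}$. Robinson's test \cite[Theorem 8.3.1]{Hod} says that the following are equivalent for a theory $T$: it is model complete; every formula is equivalent modulo $T$ to an existential one; whenever $M\subseteq N$ are models of $T$, the model $M$ is existentially closed in $N$.

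By a \emph{module} we mean an ordered abelian group with an additive endomorphism $\sigma$, so that the polynomial ring $\Z[\sigma]$ acts on it. Terms are $\Z[\sigma]$-linear forms. Hence the truth of a quantifier-free formula at a tuple depends only on the signs of finitely many such forms. Signs take values in $\{-1,0,1\}$, and $\sgn$ is applied to tuples entrywise.

\begin{defn}
A polynomial $L\in\Z[\sigma]$ \emph{has sign $\epsilon$} on a module $H$ if $\sgn Lx=\epsilon\sgn x$ for all $x\in H$ and, in case $\epsilon\neq0$, also $LH=H$. For $\Phi\subseteq\Z[\sigma]$, we call $H$ \emph{$\Phi$-uniform} if $H\neq0$ and every $L\in\Phi$ has a sign on $H$. A \emph{div-MODAG} is a $\Z[\sigma]$-uniform module on which $\sigma$ has sign $1$.
\end{defn}

This restates \cite[Definition 4.8]{LP}. For a div-MODAG $H$, the quotient of $\Z[\sigma]$ by the polynomials of sign $0$ is an ordered domain whose nonzero elements act bijectively. So $H$ is an ordered vector space over the fraction field $\Q(\rho)$, where the \emph{multiplier} $\rho>0$ is the image of $\sigma$. The sign of $L$ on $H$ is $\sgn L(\rho)$. The field $\Q(\rho)$ need not be archimedean.

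\begin{defn}
Let $I$ be a nonempty linear order, and for $i\in I$ let $H_i$ be a div-MODAG with multiplier $\rho_i$. The \emph{sum} $G=\bigoplus_{i\in I}H_i$ consists of the families of finite support, with coordinatewise operations. For $x\neq0$, let $v(x)$ be the largest $i$ with $x_i\neq0$, and order $G$ by $\sgn x=\sgn x_{v(x)}$. We call $G$ an \emph{$n$-sum} if $I=\{0,\dots,n-1\}$, and an \emph{$\omega$-sum} if $I=\omega$. For $L\in\Z[\sigma]$ we put
\[
s_L(i):=\sgn L(\rho_i).
\]
\end{defn}

Note that $v$ is weakly increasing on the positive elements. A real algebraic number $\rho$ can be compared with $\rho_i$ in the real closure of $\Q(\rho_i)$, and in these terms the three sets of \cite[Theorem 4.28]{LP} are
\[
Con_\rho=\{i\mid\rho_i=\rho\},\qquad Inc_\rho=\{i\mid\rho_i>\rho\},\qquad Dec_\rho=\{i\mid\rho_i<\rho\}.
\]
The result to be proved is the following.

\begin{thm}[Laskowski--Pal]\label{thm:main}
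For an $\omega$-sum $G$, the following are equivalent.
\begin{itemize}
\item[(a)] $\Th(G)$ is model complete.
\item[(b)] For every real algebraic $\rho$, one of $Con_\rho$, $Inc_\rho$, $Dec_\rho$ is cofinite.
\item[(c)] For every $L\in\Z[\sigma]$, the sequence $s_L$ is eventually constant.
\end{itemize}
Moreover, every $n$-sum has a model complete theory.
\end{thm}

For instance, let each $H_i$ be $\R$. The multipliers $\rho_i=\pi+(-1)^i/(i+1)$ give a model complete theory, while the multipliers $\rho_i=2+(-1)^i/(i+1)$ do not. We begin with the algebraic part of the theorem.

\begin{lem}\label{lem:bc}
Conditions {\rm(b)} and {\rm(c)} are equivalent.
\end{lem}
\begin{proof}
Factoring a nonzero $L$ over the real algebraic numbers shows that $s_L(i)$ is determined by the position of $\rho_i$ relative to the finitely many real roots of $L$. So (b) implies (c). Conversely, let $L\in\Z[\sigma]$ be a minimal polynomial of $\rho$, and take rationals $q<\rho<r$ such that $L$ has no other root in $[q,r]$. As the root $\rho$ is simple, the position of $\rho_i$ relative to $\rho$ is determined by the signs of $\rho_i-q$, $\rho_i-r$ and $L(\rho_i)$. Under (c), all three are eventually constant.
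\end{proof}

The next lemma is used in both directions of the proof.

\begin{lem}\label{lem:sign}
For every $L\in\Z[\sigma]$ and every sign $\epsilon$, there is an existential formula $\chi_{L,\epsilon}(x)$ that defines the set $\{x>0\mid s_L(v(x))=\epsilon\}$ in any sum.
\end{lem}
\begin{proof}
Take
\begin{align*}
\chi_{L,0}(x)&:=\ x>0\ \wedge\ \exists y\,(x\le y\le 2x\ \wedge\ Ly=0),\\
\chi_{L,\pm1}(x)&:=\ x>0\ \wedge\ \exists y\,\exists z\,(x\le y\le 2x\ \wedge\ y=Lz\ \wedge\ \pm Ly>0).
\end{align*}
Let $x>0$ and $i=v(x)$. Any $y\in[x,2x]$ has $v(y)=i$ and $y_i>0$. So $Ly$ vanishes above $i$, and its $i$th coordinate has sign $s_L(i)$. Thus $Ly=0$ forces $s_L(i)=0$, while $y=Lz$ forces $s_L(i)\neq0$ and hence $\sgn Ly=s_L(i)$. Conversely, the element $y=\frac32x_i$ of $H_i$ lies in $[x,2x]$ and is a witness for $\epsilon=s_L(i)$.
\end{proof}

\begin{rmk}
The clause $y=Lz$ is needed. Let $\rho_0$ be infinitesimally larger than $2$, let $\rho_1=2$ and $L=\sigma-2$, and take positive $h_0\in H_0$ and $h_1\in H_1$. Then $L(h_0+h_1)>0$, although $s_L(1)=0$. The pair $(h_0+h_1,\,2h_1)$ also shows that \cite[Lemma 4.24(2)]{LP}, as stated in the arXiv version, requires a correction of this kind.
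\end{rmk}

\section{Sums with Infinitely Many Sign Changes}
We first show that (a) implies (c). The point is that an existential formula cannot prevent the upper part of a tuple from being replaced by a similar one much higher up.

\begin{prop}\label{prop:nec}
If $G$ is an $\omega$-sum and some $s_L$ is not eventually constant, then $\Th(G)$ is not model complete.
\end{prop}
\begin{proof}
There is a sign $\epsilon$ for which
\[
E:=\{n\mid s_L(n)=\epsilon\text{ and }s_L(n+1)\neq\epsilon\}
\]
is infinite. Write $\chi$ for $\chi_{L,\epsilon}$, and let
\[
\theta(x,y):=\ \forall u\,\forall u'\,\big[\big(x\le u\le u'\le y\ \wedge\ \chi(u')\big)\to\chi(u)\big].
\]
For $n\in E$, choose positive elements $a_n\in H_n$ and $b_n\in H_{n+1}$. Then $\theta(a_n,b_n)$ holds, since $v$ takes only the values $n$ and $n+1$ on $[a_n,b_n]$. If $n<m$ are in $E$, then $m>n+1$, so $u=b_n$ and $u'=a_m$ show that $\theta(a_n,b_m)$ fails.

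Suppose that $\theta(x,y)$ is equivalent in $G$ to $\exists\bar z\,\psi(x,y,\bar z)$ with $\psi$ quantifier-free. Let $t$ be a finite tuple of linear forms whose signs determine the truth of $\psi$. For each $n\in E$, take a tuple $w_n=(a_n,b_n,\bar z_n)$ satisfying $\psi$, and write $w_n=w_n^-+w_n^+$, where $w_n^-$ is supported on the indices $\le n$ and $w_n^+$ on the indices $>n$. By the pigeonhole principle, there are $n<m$ in $E$ with $\sgn t(w_n^+)=\sgn t(w_m^+)$. In each entry of
\[
t(w_n^-)+t(w_n^+)\qquad\text{and of}\qquad t(w_n^-)+t(w_m^+),
\]
the sign is that of the second summand if this is nonzero, and that of the first otherwise. So these two tuples have the same signs, and $w_n^-+w_m^+$ satisfies $\psi$. Its first two entries are $a_n$ and $b_m$. Hence $\theta(a_n,b_m)$ holds, a contradiction.
\end{proof}

\section{Sums with Finitely Many Sign Changes}
For the other direction, we verify existential closedness one matrix at a time.

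\begin{defn}
Let $A$ be a $k\times l$ matrix over $\Z[\sigma]$. An extension of modules $M\subseteq N$ is \emph{$A$-closed} if for all $a\in M^k$ and $b\in N^l$ there is $c\in M^l$ with
\[
\sgn(a+Ac)=\sgn(a+Ab).
\]
\end{defn}

If this holds for every $A$, then $M$ is existentially closed in $N$. An $A$-closed extension is also $B$-closed for any $B$ obtained by deleting rows of $A$, as one sees by padding $a$ with zeros. Our first lemma deals with a single block.

\begin{lem}\label{lem:fm}
For every $A$ there is a finite $\Phi\subseteq\Z[\sigma]$ such that every extension $M\subseteq N$ of $\Phi$-uniform modules is $A$-closed.
\end{lem}
\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Write the $r$th row of $A$ as $(\alpha_r,L_r)$, where $L_r$ is its last entry. Let $\Phi'$ work for the matrix with $l-1$ columns whose rows are all the $\alpha_r$ and all the $L_s\alpha_r-L_r\alpha_s$. Put $\Phi=\Phi'\cup\{2,L_1,\dots,L_k\}$.

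Given $a$ and $b=(b',b_l)$, set $u_r(y)=a_r+\alpha_ry$. By the choice of $\Phi'$, there is $c'\in M^{l-1}$ at which all the $u_r$ and all the $L_su_r-L_ru_s$ have the same signs as at $b'$. Since $M\neq0$, each $L_r$ has the same sign on $M$ as on $N$. If this sign is $0$, then row $r$ has the required sign at $(c',c_l)$ for any $c_l$. For the remaining rows, define $p_r\in N$ and $q_r\in M$ by $L_rp_r=-u_r(b')$ and $L_rq_r=-u_r(c')$. Then
\begin{align*}
L_rL_s(p_s-p_r)&=(L_su_r-L_ru_s)(b'),\\
L_rL_s(q_s-q_r)&=(L_su_r-L_ru_s)(c'),
\end{align*}
so the $q_r$ are ordered in the same way as the $p_r$. As $M$ is nonzero and $2$-divisible, its order is dense without endpoints. Hence there is $c_l\in M$ with $\sgn(c_l-q_r)=\sgn(b_l-p_r)$ for all these $r$. Row $r$ has the value $L_r(c_l-q_r)$ at $c=(c',c_l)$ and the value $L_r(b_l-p_r)$ at $b$, so $c$ is as required.
\end{proof}

The second lemma puts blocks together. Recall that a submodule $V$ of $N$ is \emph{pure} if, for every matrix $B$ over $\Z[\sigma]$ and every tuple $b$ from $N$ such that $Bb$ has entries in $V$, there is a tuple $d$ from $V$ with $Bd=Bb$. A direct summand is pure, since we may take $d$ to be the projection of $b$.

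\begin{lem}\label{lem:lift}
Let $M\subseteq N$ be modules, let $V$ be a convex pure submodule of $N$, and let $U=V\cap M$. If $U\subseteq V$ and $M/U\subseteq N/V$ are $A$-closed, then so is $M\subseteq N$.
\end{lem}
\begin{proof}
Given $a$ and $b$, choose $c\in M^l$ such that $a+Ac$ and $a+Ab$ have the same signs in $N/V$. Let $a'$ and $B$ be the parts of $a$ and $A$ formed by the rows in which this sign is $0$. Then $a'+Bc$ has entries in $U$, and $B(b-c)$ has entries in $V$. By purity, $B(b-c)=Bd$ for some $d\in V^l$. As $U\subseteq V$ is $B$-closed, there is $e\in U^l$ with
\[
\sgn(a'+Bc+Be)=\sgn(a'+Bc+Bd)=\sgn(a'+Bb).
\]
So $c+e$ gives the required signs in the rows of $B$. It does so in the other rows too, because $e$ vanishes modulo $V$ and an element outside $V$ has the sign of its coset.
\end{proof}

We can now prove sufficiency. The argument applies to any index set.

\begin{prop}\label{prop:suf}
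Let $G=\bigoplus_{i\in I}H_i$ be a sum. Suppose that for each $L\in\Z[\sigma]$, the order $I$ is a finite union of convex sets on each of which $s_L$ is constant. Then $\Th(G)$ is model complete.
\end{prop}
\begin{proof}
Let $M\subseteq N$ be models of $\Th(G)$, and fix a matrix $A$. By Robinson's test, it suffices to show that $M\subseteq N$ is $A$-closed. Take $\Phi$ from Lemma \ref{lem:fm}, and call $(s_L(i))_{L\in\Phi}$ the \emph{color} of $i$. By hypothesis, $I$ splits into finitely many nonempty convex blocks $I_1<\dots<I_m$ of constant color, with adjacent blocks colored differently. Let $V_j$ be the sum of the $H_i$ with $i\in I_1\cup\dots\cup I_j$. Then:
\begin{itemize}
\item[$(*)$] $0=V_0\subseteq\dots\subseteq V_m$ are convex submodules, $V_m$ is the whole module, and for $1\le j\le m$, the submodule $V_{j-1}$ is pure in $V_j$ and $V_j/V_{j-1}$ is $\Phi$-uniform.
\end{itemize}
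Indeed, $V_j=V_{j-1}\oplus\bigoplus_{i\in I_j}H_i$, and each $L\in\Phi$ has the same sign on all the $H_i$ with $i\in I_j$.

By Lemma \ref{lem:sign}, there is an existential formula $\chi_j(x)$ saying that $x>0$ and that $v(x)$ has the color of $I_j$. Put
\[
\delta_j(x):=\ \exists x_1\dots\exists x_m\Big(x_1<\dots<x_m\ \wedge\ x=x_j\ \wedge\ \bigwedge_{h=1}^m\chi_h(x_h)\Big).
\]
In such a sequence, $v(x_h)$ and $v(x_{h+1})$ have different colors, so $v(x_{h+1})$ lies in a later block than $v(x_h)$. There are only $m$ blocks, so $v(x_h)\in I_h$ for every $h$. Conversely, positive elements chosen one from each block form such a sequence. Thus $\delta_j$ defines the positive elements of $V_j\setminus V_{j-1}$.

It follows that both $V_j$ and its complement are defined in $G$ by existential formulas without parameters. The same formulas define complementary sets in $M$ and in $N$, and existential formulas pass from $M$ to $N$. Therefore
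\[
V_j(N)\cap M=V_j(M)\qquad(0\le j\le m).
\]
Also, $(*)$ is now expressed by a set of sentences, with one sentence for each matrix in the purity condition. So $(*)$ holds in $M$ and in $N$. By the choice of $\Phi$, each extension
\[
V_j(M)/V_{j-1}(M)\subseteq V_j(N)/V_{j-1}(N)
\]
is $A$-closed. Starting from $V_0=0$, Lemma \ref{lem:lift} shows by induction on $j$ that $V_j(M)\subseteq V_j(N)$ is $A$-closed. The case $j=m$ is what we wanted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:bc} gives (b)$\Leftrightarrow$(c), and Proposition \ref{prop:nec} gives (a)$\Rightarrow$(c). The hypothesis of Proposition \ref{prop:suf} holds for an $\omega$-sum satisfying (c), and it holds trivially for an $n$-sum. This gives (c)$\Rightarrow$(a) and the final assertion.
\end{proof}

\end{document}
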